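# Modified wave operators for critical nonlinear Klein–Gordon equations with large final data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the final state problem for $(\Box+1)u=\lambda|u|^{2/n}u$ in dimensions $n=1,2,3$ for final data of arbitrary size, for both signs of $\lambda$, and for real or complex $u$. The final amplitude needs only $s>n/2$ derivatives. For $s\le2$ we obtain convergence in the energy norm at the rate $t^{-s/2}(\log t)^2$. For $s=2$ and real solutions this rate is sharp for every nonzero datum. When $n=2$, this removes the smallness assumption from the theorem of Masaki and Segata.

## 1. Introduction

### Known results

Masaki and Segata [MS1] considered real solutions of $(\Box+1)u=\lambda|u|u$ on $\mathbb R^{1+2}$. They assumed that the final state $(\phi_0,\phi_1)$ is **small** in the norm
$$\sum_{j=0}^2\big(\|x^j\phi_0\|_{H^{2+j}}+\|x^j\phi_1\|_{H^{1+j}}\big).\tag{1.1}$$
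For $1/2<\gamma<1$ they constructed a solution with $\|u-u_{\rm ap}\|_{L^2}\lesssim t^{-\gamma}$. Here $u_{\rm ap}$ is the leading term of the free wave with a logarithmic phase correction.

They treated $n=3$ in [MS2], for amplitudes small in a weighted $L^\infty$ norm and with $\gamma<5/6$. Masaki, Segata and Uriya [MSU] treated complex solutions for $n=1,2$, again with amplitudes small in $L^\infty$. For $n=2$ they also imposed conditions on the ratio of the two half-wave amplitudes. For the real cubic equation with $n=1$, Hayashi and Naumkin [HN] treated small data, and Lindblad and Soffer [LS] treated large, smooth, rapidly decaying data in the defocusing case. The expansion in [LS] uses the smoothness of $u^3$.

For the Schrödinger equation, large final data in weighted $L^2$ spaces were handled by Kawamoto and Mizutani [KM] ($n=1$, defocusing) and by Shen and Wu [SW] ($n\le3$, both signs). The latter list the Klein–Gordon problem as a possible further application. To my knowledge it has been open for large data when $n\geq 2$.

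### Setting

Let $n\in\{1,2,3\}$ and $p=2/n$. We study
$$(\Box+1)u=N(u),\qquad u(t,x)\in\mathbb R^d,\quad x\in\mathbb R^n,\tag{1.2}$$
in two cases, with $\lambda,\lambda'\in\mathbb R$:

* **(R)** $d=1$ and $N(u)=\lambda|u|^pu+\lambda'|u|^{1+p}$.
* **(C)** $d=2$ and $N(u)=\lambda|u|^pu$. This is the complex equation.

In both cases $N=\nabla\mathcal V$ with $\mathcal V(0)=0$. A *solution* always has $(u,u_t)$ continuous in time with values in $H^1\times L^2$.

For $|x|<t$ put
$$\rho=\sqrt{t^2-|x|^2},\qquad y=(y_0,\mu)=(t,x)/\rho .$$
Then $y$ lies in the hyperbolic space $\mathbb H^n$, with $y_0=\langle\mu\rangle$ and volume element $dy=d\mu/y_0$. Write $\operatorname{av}$ for the average over $\theta\in[0,2\pi]$. Let $\Phi_\tau$ be the flow on $\mathbb C^d$ of the vector field
$$Y(A)=-i\operatorname{av}\big[e^{-i\theta}N(\operatorname{Re}(Ae^{i\theta}))\big].$$
It rotates phases only (see the proof of Lemma 2). In case (R),
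$$\Phi_\tau(A)=Ae^{-i\kappa|A|^p\tau},\qquad \kappa=\lambda\operatorname{av}|\cos\theta|^{2+p}.$$

Given a final amplitude $a:\mathbb H^n\to\mathbb C^d$, define the profile and the leading term of its gradient $\partial=\nabla_{t,x}$ by
$$u_{\rm ap}=\rho^{-n/2}\operatorname{Re}\big(e^{i\rho}\Phi_{\log t}(a)\big),\qquad g_{\rm ap}=\rho^{-n/2}\operatorname{Re}\big(ie^{i\rho}\Phi_{\log t}(a)\big)\,\partial\rho .$$
Both are set to zero for $|x|\ge t$. Put
$$e(u,t)=\|u(t)-u_{\rm ap}(t)\|_{L^2}+\|\partial u(t)-g_{\rm ap}(t)\|_{L^2}.$$

### The new result

**Theorem 1.** *Let $n/2<s\le2$ and $y_0^{3/2}a\in H^s(\mathbb H^n;\mathbb C^d)$, with no restriction on its size.*

1. *For some $T$ there is a solution $u$ of (1.2) on $[T,\infty)$ with*
$$e(u,t)\lesssim t^{-s/2}(\log t)^2 .$$
*In the defocusing case $\mathcal V\le0$, it extends to all $t\in\mathbb R$.*
2. *Any solution $\tilde u$ with $e(\tilde u,t)=O(t^{-\gamma})$ for some $\gamma>n/4$ coincides with $u$. If $n=2$, it suffices that $\|\tilde u-u_{\rm ap}\|_{L^2}=O(t^{-\gamma})$ for some $\gamma>1/2$.*
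3. *In case (R), if $s=2$, $\lambda\ne0$ and $a\not\equiv0$, then*
$$\limsup_{t\to\infty}\ t(\log t)^{-2}\|u(t)-u_{\rm ap}(t)\|_{L^2}>0 .$$

**Comparison.** For $n=2$ we have $\kappa=4\lambda/(3\pi)$. The profile of [MS1] is our $u_{\rm ap}$ with
$$a=-i\,\overline{\big(\langle\mu\rangle\hat\phi_0+i\hat\phi_1\big)},$$
once the factor $\lambda$ omitted from the phase in the arXiv version is restored.

Finiteness of (1.1) gives $\langle\mu\rangle^{1+j}\partial_\mu^ja\in L^2(d\mu)$ for $j\le2$. Since
$$\Delta_{\mathbb H^n}=\sum_{j,k}(\delta_{jk}+\mu_j\mu_k)\partial_{\mu_j}\partial_{\mu_k}+n\,\mu\cdot\partial_\mu ,$$
this implies our hypothesis with $s=2$. By interpolation between $L^2$ and $H^2$, the condition $\langle\mu\rangle^3a\in H^s(\mathbb R^n)$ is sufficient for general $s$.

Thus Theorem 1 applies to every datum for which (1.1) is finite. It also lowers the required spatial weight from $|x|^2$ to $|x|^{1+\varepsilon}$, strengthens the norm of convergence, and gives the sharp rate. It likewise removes the smallness assumptions of [MS2, MSU] and the ratio conditions of [MSU]. Asymptotic completeness is not addressed here.

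**Method and credit.** Linearizing at the profile gives a potential of size $C/t$ with $C$ large. Gronwall's inequality loses $t^C$. We prove that the loss is at most $t^\varepsilon$ (Theorem 3).

This strategy comes from [KM, SW]. As in [SW], we use nilpotency at low frequency (see also [BV]), a corrected energy at high frequency, and heat regularization of the data. The second approximation in Section 4 follows [H, MS1].

A difficulty absent for the Schrödinger equation is that the potential contains infinitely many harmonics $e^{im\rho}$. Every harmonic with $m\ge2$ is in parametric resonance with some frequency. We show that the resonances $m\geq3$ are crossed too quickly to cause growth. We control $m=2$ by a single Lyapunov functional, with a bounded weight in the spirit of Alinhac's ghost weight [A].

## 2. Preliminaries

Implicit constants may depend on $a$, $s$ and $N$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Derivatives and polynomials on $\mathbb C^d$ are understood in the real sense.

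From now on $\nabla$ and $\Delta$ act on $\mathbb H^n$ at fixed $\rho$. With $c_n=n(n-2)/4$,
$$(\Box+1)(\rho^{-n/2}v)=\rho^{-n/2}\mathcal Pv,\qquad \mathcal P=\partial_\rho^2+1-\rho^{-2}(\Delta+c_n).$$
Also $dt\,dx=\rho^n d\rho\,dy$. At fixed $t$,
$$\|\rho^{-n/2}v\|_{L^2(|x|<t)}=\|y_0^{-1/2}v\|_{L^2(dy)}.\tag{2.1}$$

We use the following standard facts.

* The space $H^s(\mathbb H^n)$ is the domain of $(1-\Delta)^{s/2}$. One has $\|\nabla^kf\|_2\lesssim\|f\|_{H^k}$, and $\|\nabla^kf\|_\infty\lesssim\|f\|_{H^{k+s_0}}$ for $s_0>n/2$ [T, Ch. 7].
* Put $\|w[t]\|=\|(w,w_t)(t)\|_{H^1\times L^2}$ and
$$\|w\|_{S(I)}=\sup_{t\in I}\|w[t]\|+\|w\|_{L^{2+2p}(I\times\mathbb R^n)}.$$
For $t_0\in I$, the energy and Strichartz estimates [St] give
$$\|w\|_{S(I)}\lesssim\|w[t_0]\|+\|(\Box+1)w\|_{L^1(I;L^2)}.\tag{2.2}$$
For $n=2$, the right side also controls $\|w\|_{L^k(I;L^q)}$ when $1/k+1/q=1/2$ and $k>2$ (cf. [MS1, Lemma 3.2]).
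* The map $N:H^1\to L^2$ is locally Lipschitz. Hence (1.2) is locally well posed in $H^1\times L^2$ and conserves energy. Solutions are global if $\mathcal V\le0$.

Define
$$\Theta(A)=\operatorname{av}\big[k(\theta)N(\operatorname{Re}(Ae^{i\theta}))\big],\qquad k(\theta)=\sum_{m\ne\pm1}\frac{e^{-im\theta}}{1-m^2}.$$
The kernel $k$ is real and continuous. Comparing Fourier coefficients gives
$$(\partial_\theta^2+1)\Theta(Ae^{i\theta})=N(\operatorname{Re}(Ae^{i\theta}))-\operatorname{Re}\big(2iY(A)e^{i\theta}\big).\tag{2.3}$$
Let $q(A,\theta)=DN(\operatorname{Re}(Ae^{i\theta}))$, a continuous real symmetric matrix, and let $q_m(A)=\operatorname{av}[e^{-im\theta}q]$. Then
$$B(A)\zeta:=DY(A)\zeta=-\tfrac i2\big(q_0(A)\zeta+q_2(A)\bar\zeta\big).\tag{2.4}$$

**Lemma 2.** *Fix a closed ball $\mathcal B\subset\mathbb C^d$ centred at $0$.*

*(a) The maps $Y$ and $\Theta$ are $C^1$, are $C^2$ away from $0$, and are positively homogeneous of degree $1+p$.*

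*(b) One has $|\Phi_\tau(A)|=|A|$. On $\mathcal B\setminus\{0\}$,*
$$|D\Phi_\tau|\lesssim\langle\tau\rangle,\qquad |D^2\Phi_\tau|\lesssim\langle\tau\rangle^2|A|^{p-1}.$$

*(c) For each $\varepsilon>0$ there is a nonnegative real quadratic form $P(A)$, polynomial in $A$, such that*
$$\Big|\frac d{d\tau}\big(|\zeta|^2+P(A)[\zeta]\big)\Big|\le\varepsilon\big(|\zeta|^2+P(A)[\zeta]\big)$$
*whenever $\dot A=Y(A)$, $\dot\zeta=B(A)\zeta$ and $A\in\mathcal B$.*

*Proof.* (a) Only the $C^2$ claim needs proof. We have $|D^2N(u)|\lesssim|u|^{p-1}$. By taking the largest component of $A$, we get $|\operatorname{Re}(Ae^{i\theta})|\gtrsim|A||\cos(\theta+\theta_A)|$ for some $\theta_A$.

Since $2(p-1)>-1$, the second derivatives of the integrands are bounded in $L^2(d\theta)$, locally uniformly in $A\neq0$. They are therefore uniformly integrable. At each $A\ne0$ they are continuous in $A$ for almost every $\theta$. Vitali's theorem proves the claim.

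(b) We have $Y=-i\nabla_A\mathcal H$, where $\mathcal H(A)=\operatorname{av}\mathcal V(\operatorname{Re}(Ae^{i\theta}))$. In case (R) put $A_1=A$. In case (C), with $A=(A^1,A^2)$, use the unitary coordinates $A_{1,2}=(A^1\pm iA^2)/\sqrt2$, for which
$$|\operatorname{Re}(Ae^{i\theta})|=|A_1e^{i\theta}+\bar A_2e^{-i\theta}|/\sqrt2 .$$
In both cases $\mathcal H$ depends only on the moduli $r_j=|A_j|$. As a function of $r\in\mathbb R^d$, it is even in each variable and $C^3$ away from $0$.

Therefore $\Omega_j=r_j^{-1}\partial_{r_j}\mathcal H$ is $C^1$ away from $0$, even in each variable, and homogeneous of degree $p$. Moreover
$$Y_j=-i\Omega_jA_j,\qquad \Phi_\tau(A)_j=A_je^{-i\tau\Omega_j(A)}.$$
Where all $A_j\neq0$, differentiating the first identity gives
$$|A_j||D^2\Omega_j|\lesssim|D^2Y|+|D\Omega_j|\lesssim|A|^{p-1}.$$
The bounds follow there. They extend by continuity, since the flow is $C^2$ away from $0$.

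(c) Each $|A_l|^2$ is conserved by the flow, so each $\operatorname{Re}(\bar A_l\zeta_l)$ is conserved by the linearized flow. Where all $r_l\neq0$,
$$\Big|\frac d{d\tau}|\zeta|^2\Big|\le2|\zeta|\sum_{j,l}|r_j\partial_{r_l}\Omega_j|\,\frac{|\operatorname{Re}(\bar A_l\zeta_l)|}{r_l}.$$
The function $r_j\partial_{r_l}\Omega_j$ is continuous on $\mathbb R^d$, and it vanishes at $r_l=0$ by evenness. Treating small $r_l$ and the remaining $r_l$ separately, we bound the right side by
$$\varepsilon|\zeta|^2+C_\varepsilon\sum_l(\operatorname{Re}\bar A_l\zeta_l)^2 .$$
The resulting inequality holds on all of $\mathcal B$ by continuity. Take $P(A)[\zeta]=\varepsilon^{-1}C_\varepsilon\sum_l(\operatorname{Re}\bar A_l\zeta_l)^2$. ∎

## 3. The linearized equation

**Theorem 3.** *Let $A:[2,\infty)\times\mathbb H^n\to\mathcal B$ be $C^2$ and satisfy, as $\rho\to\infty$,*
$$\|\nabla A\|_\infty=o(\rho^{1/2}),\qquad\|\Delta A\|_\infty=o(\rho),\qquad\|\rho\partial_\rho A-Y(A)\|_\infty=o(1).\tag{3.1}$$
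*Let $W(t,x)$ be a continuous real $d\times d$ matrix supported in $\{\rho\ge2\}$, with*
$$|W|\lesssim t^{-1},\qquad \|\rho W-q(A,\rho)\|_{L^\infty_y}=o(1).\tag{3.2}$$
*Then for every $\varepsilon>0$, all solutions of $(\Box+1-W)w=0$ satisfy*
$$\|w\|_{S([t_1,t_2])}\le C_\varepsilon(t_2/t_1)^\varepsilon\|w[t_2]\|,\qquad1\le t_1\le t_2 .$$

We work in $L^2(\mathbb H^n;\mathbb C^d)$, viewed as a real Hilbert space. Let $J$ be multiplication by $i$, let $\mathcal C$ be complex conjugation, and set
$$\omega=(1-\rho^{-2}\Delta)^{1/2},\qquad X=\rho(\omega-1),\qquad \mathcal U(\rho)=\exp\Big(i\int_2^\rho\omega\Big).$$
Primes denote $\partial_\rho$. For operators, $o(1)$ refers to the operator norm as $\rho\to\infty$. Direct computation gives
$$\rho\omega'=\omega^{-1}-\omega,\qquad \rho X'=-X\omega^{-1},\qquad -\Delta/\rho=X(2+X/\rho)\le(1+X)^2 .\tag{3.3}$$

### Step 1. Commutators

Let $\alpha=\alpha(A)$ be a matrix polynomial in $A$. By (3.1), $\|\nabla\alpha\|_\infty=o(\rho^{1/2})$ and $\|\Delta\alpha\|_\infty=o(\rho)$.

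We have $[\omega^2,\alpha]=-\rho^{-2}\big((\Delta\alpha)+2\nabla\alpha\cdot\nabla\big)$. Differentiating $e^{-\sigma\omega}[\omega,\alpha]e^{-\sigma\omega}$ in $\sigma$ gives, on $H^2$,
$$[\omega,\alpha]=\int_0^\infty e^{-\sigma\omega}[\omega^2,\alpha]e^{-\sigma\omega}\,d\sigma .$$
Hence
$$\|[X,\alpha]f\|\le\rho^{-1}\big(\|\Delta\alpha\|_\infty\|f\|+\|\nabla\alpha\|_\infty\|(-\Delta)^{1/2}f\|\big).$$
By (3.3) and $1+X\le\rho\omega$,
$$[X,\alpha](1+X)^{-1}=o(1),\qquad[\omega,\alpha]\omega^{-1}=o(1).\tag{3.4}$$
So $(1+X)^{-1}$ and $\omega^{-1}$ commute with $\alpha$ up to $o(1)$. By Weierstrass approximation,
$$[h(X),\alpha(A)]=o(1),\qquad[h(\omega),\alpha(A)]=o(1)\tag{3.5}$$
for all continuous $\alpha$ and all real $h\in C([0,\infty])$.

Consider a finite sum $M(A,X)=\sum_j\alpha_j(A)h_j(X)$, with continuous real symmetric $2d\times2d$ matrices $\alpha_j$ and real $h_j\in C([0,\infty])$. We regard it as a function on $\mathcal B\times[0,\infty]$, and write $\operatorname{Op}M$ for the operator given by the same formula. Then
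$$M\ge0\quad\Longrightarrow\quad\langle\operatorname{Op}(M)\zeta,\zeta\rangle\ge-o(1)\|\zeta\|^2 .\tag{3.6}$$
To see this, take a finite continuous partition $\sum\chi_l^2=1$ of $[0,\infty]$ such that each $h_j$ varies by at most $\delta$ on each $\operatorname{supp}\chi_l$. Choose $X_l\in\operatorname{supp}\chi_l$. By (3.5),
$$\operatorname{Op}M=\sum_l\chi_l(X)M(A,X_l)\chi_l(X)+O(\delta)+o(1).$$
The sum is nonnegative and $\delta$ is arbitrary, so (3.6) follows.

### Step 2. The resonant equation

Let $K(\rho)$ be a bounded, strongly continuous family of real-linear operators. Call $K$ *tame* if, for every $\varepsilon>0$, the solutions of $z'=i\omega z+\rho^{-1}Kz$ satisfy
$$\|z(\rho_1)\|\le C_\varepsilon(\rho_2/\rho_1)^\varepsilon\|z(\rho_2)\|,\qquad2\le\rho_1\le\rho_2 .$$
By Gronwall's inequality it suffices to check this for large $\rho_1$. We claim that
$$K_2=-\tfrac i2\big(\omega^{-1/2}q_0(A)\omega^{-1/2}+e^{2i\rho}q_2(A)\mathcal C\big)$$
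is tame.

With $z=e^{i\rho}\zeta$, the equation becomes
$$\rho\zeta'=\big(JX+B(A)+J\Gamma\big)\zeta,\qquad\Gamma=\tfrac12\big(q_0-\omega^{-1/2}q_0\omega^{-1/2}\big).$$
The operator $\Gamma$ is self-adjoint and commutes with $J$. By (3.5), it equals $\frac12q_0(1-\omega^{-1})+o(1)$.

Let $M=cI+\sum\alpha_j(A)h_j(X)$, where the $\alpha_j$ are symmetric matrix polynomials, and each $h_j$ is smooth and equals a constant multiple of $1/X$ for large $X$. Then
$$\rho\frac d{d\rho}\langle\operatorname{Op}(M)\zeta,\zeta\rangle=\langle\operatorname{Op}(\mathcal LM)\zeta,\zeta\rangle+o(1)\|\zeta\|^2,\tag{3.7}$$
where
$$\mathcal LM=D_AM\cdot Y+MB+B^TM+X(MJ-JM)-X\partial_XM .$$
The terms in (3.7) are obtained as follows.

* By (3.1), $\rho\,\alpha_j(A)'=D\alpha_j\cdot Y+o(1)$.
* We have $(1-\omega^{-1})(1+X)^{-1}\le\rho^{-1}$. With (3.3), this gives $\rho\,h_j(X)'=-X\partial_Xh_j(X)+o(1)$.
* The same bound and (3.5) show that the products of $\Gamma$ with $\alpha_jh_j$ are $o(1)$. The skew-adjoint operator $J\Gamma$ contributes nothing against $cI$.
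* By (3.4), $\alpha_jh_jJX-JX\alpha_jh_j=(\alpha_jJ-J\alpha_j)Xh_j+o(1)$.
* By (3.5), $B(A)$ commutes with $h_j(X)$ up to $o(1)$.

The computation is valid for $L^2$ solutions. Indeed, after conjugation by $e^{-i\rho}\mathcal U$, the solution is $C^1$ and $\operatorname{Op}M$ has a bounded derivative.

Given $\varepsilon>0$, we now construct a uniformly positive $M$ with $\mathcal LM\ge-4\varepsilon M$. We identify quadratic forms with symmetric matrices, and use a dot for the bilinear product on $\mathbb C^d$.

By (2.4), $B+B^T$ is the form $-\operatorname{Re}(i\bar\zeta\cdot q_2\bar\zeta)$. Put $\Xi_0[\zeta]=-\frac12\operatorname{Re}(\bar\zeta\cdot q_2\bar\zeta)$. Differentiating $\Xi_0[e^{i\theta}\zeta]$ at $\theta=0$ shows that $\Xi_0J-J\Xi_0=-(B+B^T)$. Choose a polynomial approximation $\Xi(A)$ of $\Xi_0(A)$ such that
$$|B+B^T+\Xi J-J\Xi|\le\varepsilon\quad\text{on }\mathcal B .$$
With $P$ from Lemma 2(c), set
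$$M_0=I+\chi(X)P(A)+\big(1-\chi(X/\Lambda)\big)X^{-1}\Xi(A),$$
where $\Lambda\ge2$ is so large that $M_0\ge\frac12I$. There are three regions.

* For $X\le1$, Lemma 2(c) gives $\mathcal LM_0\ge-\varepsilon M_0-O(X)$. Hence $\mathcal LM_0\ge-2\varepsilon M_0$ for $X\le\delta$, if $\delta>0$ is small.
* For $X\ge2\Lambda$, we have $\mathcal LM_0=B+B^T+\Xi J-J\Xi+O(1/X)$. Hence $\mathcal LM_0\ge-4\varepsilon M_0$ for $X\ge\Lambda_1$, if $\Lambda_1$ is large.
* For $\delta\le X\le\Lambda_1$, compactness gives $\mathcal LM_0\ge-C_1M_0$ for some $C_1>0$.

Take $0\le\psi\in C_c^\infty(0,\infty)$ equal to $1$ on $[\delta,\Lambda_1]$, and define
$$M=gM_0,\qquad g(X)=\exp\Big(-C_1\int_0^X\psi(x)\frac{dx}x\Big).$$
The weight $g$ is bounded below and is constant for large $X$. Moreover
$$\mathcal LM=g\,(\mathcal LM_0+C_1\psi M_0)\ge-4\varepsilon M .$$
By (3.6) and (3.7), for large $\rho$ the energy $\mathcal E=\langle\operatorname{Op}(M)\zeta,\zeta\rangle$ is comparable to $\|\zeta\|^2$ and satisfies $\rho\mathcal E'\ge-5\varepsilon\mathcal E$. Thus $\mathcal E(\rho_1)\le(\rho_2/\rho_1)^{5\varepsilon}\mathcal E(\rho_2)$, and $K_2$ is tame.

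### Step 3. The other harmonics

Call a bounded, strongly continuous family $K$ *negligible* if
$$\sup_{R\le R'\le2R}\Big\|\int_R^{R'}\mathcal U^{-1}K\,\mathcal U\,\frac{d\rho}\rho\Big\|\longrightarrow0\qquad(R\to\infty).$$
Negligible families form a vector space that is closed under uniform limits and contains the $o(1)$ families.

*If $K_2$ is tame and $K_1-K_2$ is negligible, then $K_1$ is tame.* This is the classical averaging argument. Let $\Pi_j$ be the propagator for $\mathcal U^{-1}z$ associated with $K_j$, and fix $L>1$. Put
$$I(\rho)=\int_R^\rho\mathcal U^{-1}(K_1-K_2)\,\mathcal U\,\frac{d\sigma}\sigma ,$$
which is $o(1)$ uniformly on $[R,LR]$. Duhamel's formula gives
$$\Pi_2(R,LR)-\Pi_1(R,LR)=\int_R^{LR}\Pi_2(R,\rho)\,I'(\rho)\,\Pi_1(\rho,LR)\,d\rho .$$
The propagators in the integrand are $O_L(1)$ and their derivatives are $O_L(1/\rho)$. Integration by parts shows that the difference is $o(1)$.

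Given $\varepsilon$, choose $L$ with $C_{\varepsilon/2}L^{\varepsilon/2}+1\le L^\varepsilon$. Then $\|\Pi_1(R,LR)\|\le L^\varepsilon$ for all large $R$. Iterating, with Gronwall's inequality on the last interval, shows that $K_1$ is tame.

We apply this to any bounded, strongly continuous family of the form
$$K_1=-\tfrac i2\,\omega^{-1/2}q(A,\rho)\,\omega^{-1/2}(1+\mathcal C)+o(1).\tag{3.8}$$
Apart from the $o(1)$ term, $K_1-K_2$ depends linearly on the function $q$, with norm $O(\sup|q|)$. To show that it is negligible, we may therefore take $q=e^{im\theta}\alpha(A)$ with $\alpha$ a complex matrix polynomial. By (3.5), it suffices to treat

* (i) $K=e^{im\rho}\alpha\,\omega^{-1}$ with $m\ne0$;
* (ii) $K=e^{im\rho}\alpha\,h(\omega)\mathcal C$, where $h=\omega^{-1}$ if $m\ne2$, and $h=\omega^{-1}-1$ if $m=2$.

Suppose that a bounded family $Z$ satisfies
$$Z'-i\omega Z+Z\circ(i\omega)=K+o(1).\tag{3.9}$$
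Then $(\mathcal U^{-1}Z\mathcal U)'=\mathcal U^{-1}K\mathcal U+o(1)$, and integration by parts shows that $K$ is negligible. In case (i), $Z=K/(im)$ satisfies (3.9), by (3.1), (3.3) and (3.4).

In case (ii), fix $0<\delta<1/4$ and split $h=h_1+h_2$, with $h_1=h\,\chi(|2\omega-m|/\delta)$. For the $h_2$ part take
$$Z=e^{im\rho}\alpha\,\tilde h(\omega)\mathcal C,\qquad\tilde h=\frac{h_2}{i(m-2\omega)} .$$
We have $|\tilde h|+\omega|\partial_\omega\tilde h|\lesssim_\delta\omega^{-1}$ and $\mathcal Ci=-i\mathcal C$. So (3.9) again follows from (3.1), (3.3) and (3.4).

It remains to treat $h_1$. It vanishes if $m\le1$, and it is $O(\delta)$ if $m=2$. If $m\ge3$, then $\omega\ge5/4$ on its support, so $-\rho\omega'\gtrsim1$ there. For each spectral value of $\Delta$, the set of $\rho$ with $h_1(\omega)\neq0$ therefore has $d\rho/\rho$-measure $O(\delta)$. By Cauchy–Schwarz and the spectral theorem,
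$$\int_R^{2R}\|h_1(\omega)\mathcal C\mathcal Uf\|\frac{d\rho}\rho\le\Big(\int_R^{2R}\|h_1(\omega)f\|^2\frac{d\rho}\rho\Big)^{1/2}\lesssim\delta^{1/2}\|f\| .$$
Let $R\to\infty$ and then $\delta\to0$. This shows that (ii) is negligible. Hence every family (3.8) is tame.

### Step 4. Return to Cartesian coordinates

We may assume $\varepsilon\le1/2$. Normalize $\|w[t_2]\|=1$, and extend $w$ as a solution back to $t=1$. For $t\ge t_2$, replace $w$ by $\chi(t/t_2)w_0$, where $w_0$ is the free wave with the same data at $t_2$.

Then $F=(\Box+1-W)w$ is supported in $t_2\le t\le2t_2$, and $\|F(t)\|_2\lesssim1/t_2$. Consequently
$$\|t^{1/2+\varepsilon}F\|_{L^2_{t,x}}\lesssim t_2^\varepsilon .$$

On $\{\rho\ge2\}$ put $v=\rho^{n/2}w$ and $f=\rho^{n/2}F$. The function $v$ has bounded support and lies in $H^1$. By (3.2),
$$v''+\omega^2v=\rho^{-1}\big(q(A,\rho)+o(1)\big)v+f .$$
Set
$$\eta=\frac{\omega'}{2\omega},\qquad z=\omega^{1/2}v-i\omega^{-1/2}(v'+\eta v).$$
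Then $v=\omega^{-1/2}\operatorname{Re}z$, and in the sense of distributions
$$z'=i\omega z-i\omega^{-1/2}(v''+\omega^2v)+i\omega^{-1/2}(\eta^2-\eta')v .$$
Since $\eta^2-\eta'=O(\rho^{-2})$, this reads $z'=i\omega z+\rho^{-1}K_1z-i\omega^{-1/2}f$, with $K_1$ of the form (3.8). As $z$ vanishes for large $\rho$, tameness and Duhamel's formula give
$$\|v(\rho)\|\lesssim\int_\rho^\infty(\sigma/\rho)^{\varepsilon/2}\|f(\sigma)\|\,d\sigma .$$
Hardy's inequality and $\rho\le t$ then yield
$$\|\rho^{\varepsilon-1/2}w\|_{L^2_{t,x}(\rho\ge2)}\lesssim\|\rho^{\varepsilon+1/2}F\|_{L^2_{t,x}(\rho\ge2)}\lesssim t_2^\varepsilon .$$
Finally, $t^{\varepsilon+1/2}|W|\lesssim\rho^{\varepsilon-1/2}\mathbf 1_{\rho\ge2}$. Therefore
$$\int_{t_1}^{t_2}\|Ww\|_2\,dt\lesssim t_1^{-\varepsilon}\|t^{\varepsilon+1/2}Ww\|_{L^2_{t,x}}\lesssim(t_2/t_1)^\varepsilon .$$
Theorem 3 now follows from (2.2). ∎

## 4. The approximate solution

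Put $\ell=\log t$ and
$$b=y_0^{3/2}a,\qquad b_t=e^{\Delta/t}b,\qquad a_t=y_0^{-3/2}b_t,\qquad A=\Phi_\ell(a_t).$$
These are first defined as functions of $(t,y)$, and then evaluated at $t=\rho y_0$. Define
$$V=\operatorname{Re}(Ae^{i\rho})+\rho^{-1}\Theta(Ae^{i\rho}),\qquad U=\big(1-\chi(\rho/2)\big)\rho^{-n/2}V,$$
with $U=0$ outside the cone. The function $U$ is $C^1$ and has compact support in $x$.

**Proposition 4.** *Let $F=(\Box+1)U-N(U)$. For $t,R\ge2$,*
$$e(U,t)\lesssim t^{-s/2}\log t,\qquad\int_R^{2R}\|F(t)\|_2\,dt\lesssim R^{-s/2}(\log R)^2 .$$
*Moreover $|U|\lesssim t^{-n/2}$, and Theorem 3 applies to $W=DN(U)$.*

*Proof.* Let $\mathcal D$ be the covariant derivative on the product $\mathbb R_\ell\times\mathbb H^n$. We have $\rho\partial_\rho=\partial_\ell$ and $\nabla=\mathcal D_y+(\nabla\log y_0)\partial_\ell$. The first two covariant derivatives of $\log y_0$ are bounded. Hence, for any function $g$,
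$$\rho|g'|+|\nabla g|\lesssim|\mathcal Dg|,\qquad\rho^2|g''|+|\Delta g|\lesssim|\mathcal Dg|+|\mathcal D^2g| .$$

**Bounds for the amplitude.** Choose $0<\sigma<1/2$ with $s-2\sigma>n/2$. The spectral theorem and Sobolev embedding give, for $t\ge1$,
$$\|b_t-b\|_2+\|\partial_\ell b_t\|_2\lesssim t^{-s/2},\qquad\|\mathcal D^jb_t\|_2\lesssim t^{1-s/2}\quad(j\le2),\tag{4.1}$$
$$\|b_t\|_\infty\lesssim1,\qquad\|\partial_\ell b_t\|_\infty\lesssim t^{-\sigma},\qquad\|\mathcal D^jb_t\|_\infty\lesssim t^{j/2-\sigma}\quad(j=1,2).\tag{4.2}$$
Let
$$G=|b_t|+|\mathcal Db_t|+|\mathcal D^2b_t|+t|\partial_\ell b_t|+|b_t|^{-1/3}|\mathcal Db_t|^2,$$
where the last term is $0$ when $b_t=0$. We claim that
$$\Big(\int_R^{2R}\|G\|_{L^2(dy)}^2\frac{dt}t\Big)^{1/2}\lesssim R^{1-s/2}.\tag{4.3}$$
By (4.1), only the last term of $G$ needs attention. For smooth real $g\in H^2\cap W^{1,\infty}$ on $\mathbb R\times\mathbb H^n$, we have
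$$\big\||g|^{-1/3}|\mathcal Dg|^2\big\|_2\lesssim\|g\|_\infty^{2/3}\|\mathcal D^2g\|_2 \tag{4.4}$$
(compare the Euclidean inequality in [SW]). To prove it, let $\varphi(x)=\int_0^x(r^2+\delta^2)^{-1/3}dr$. Then $|\varphi|\le3(x^2+\delta^2)^{1/3}(\varphi')^{1/2}$. Integrating by parts,
$$\int\varphi'(g)|\mathcal Dg|^4=-\int\varphi(g)\operatorname{div}\big(|\mathcal Dg|^2\mathcal Dg\big)\lesssim(\|g\|_\infty+\delta)^{2/3}\Big(\int\varphi'(g)|\mathcal Dg|^4\Big)^{1/2}\|\mathcal D^2g\|_2 .$$
Letting $\delta\to0$ gives (4.4).

Apply (4.4) to each real component of $b_t$, multiplied by a cutoff in $\ell$ that equals $1$ for $t\in[R,2R]$ and is supported where $t\in[R/2,4R]$. The gradient of a component vanishes almost everywhere on its zero set, so (4.3) follows.

For $t\geq2$, Lemma 2 and the chain rule give
$$\begin{aligned}|\partial_\ell A-Y(A)|&\lesssim\ell\,y_0^{-3/2}|\partial_\ell b_t|,\\ |A|+|\mathcal DA|&\lesssim\ell\,y_0^{-3/2}\big(|b_t|+|\mathcal Db_t|\big),\\ |\mathcal D^2A|+|A|^{p-1}|\mathcal DA|^2&\lesssim\ell^2y_0^{-3/2}G .\end{aligned}\tag{4.5}$$
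Consequently $|\mathcal D^j\Theta(Ae^{i\theta})|\lesssim\ell^jy_0^{-3/2}G$ for $j\le2$ and fixed $\theta$.

The chain rule is valid for weak derivatives across the zeros of $a_t$. Indeed, the maps $\Phi_\ell(z)-z$ and $\Theta(e^{i\theta}\Phi_\ell(z))$ have $j$-th derivatives in $z$ of size $O(|z|^{1+p-j})$, locally uniformly in $\ell$. Multiplying them by $1-\chi(|z|/\delta)$ preserves these bounds. By (4.3), dominated convergence applies as $\delta\to0$.

**The residual.** Write $F=\rho^{-n/2}f$. For $\rho\ge4$ we have $f=\mathcal PV-\rho^{-1}N(V)$. Put $\mathcal R=\rho^{-2}(\ell+\rho^{-1}\ell^2)\,y_0^{-3/2}G$. By (4.5),
$$\begin{aligned}\mathcal P\operatorname{Re}(Ae^{i\rho})&=\rho^{-1}\operatorname{Re}\big(2iY(A)e^{i\rho}\big)+\operatorname{Re}\big(e^{i\rho}(A''-\rho^{-2}\Delta A)\big)+O(\mathcal R),\\ \mathcal P\big(\rho^{-1}\Theta(Ae^{i\rho})\big)&=\rho^{-1}(\partial_\theta^2+1)\Theta(Ae^{i\theta})\big|_{\theta=\rho}+O(\mathcal R),\\ \rho^{-1}N(V)&=\rho^{-1}N(\operatorname{Re}(Ae^{i\rho}))+O(\mathcal R).\end{aligned}$$
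The terms of order $\rho^{-1}$ cancel by (2.3). This leaves
$$f=\operatorname{Re}\big(e^{i\rho}(A''-\rho^{-2}\Delta A)\big)+O(\mathcal R).\tag{4.6}$$
For $2\le\rho\le4$, the cutoff adds terms of size $O(|V|+|V'|)$. So everywhere
$$|f|\lesssim\rho^{-2}\ell^2y_0^{-3/2}G=t^{-2}\ell^2y_0^{1/2}G .$$
The bound for $F$ follows from (2.1) and (4.3).

**Distance to the profile.** We have $|\partial\rho|\lesssim y_0$, and $|\partial g|\lesssim y_0\rho^{-1}|\mathcal Dg|$ for any function $g$. Also $|A-\Phi_\ell(a)|\lesssim\ell|a_t-a|$ and $\mathbf 1_{\rho\le4}\le4y_0/t$. Hence
$$|U-u_{\rm ap}|+|\partial U-g_{\rm ap}|\lesssim\rho^{-n/2}y_0^{1/2}\ell\,\Big(|b_t-b|+t^{-1}\big(|b|+|b_t|+|\mathcal Db_t|\big)\Big).$$
The bound for $e(U,t)$ follows from (2.1) and (4.1).

**The potential.** We have $|U|\lesssim\rho^{-n/2}y_0^{-3/2}\le t^{-n/2}$, and so $|W|\lesssim1/t$. As the amplitude in Theorem 3 we use
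$$\tilde A=\big(1-\chi(\ell|a_t|)\big)A .$$
It is bounded and $C^2$, and $|\tilde A-A|\le2/\ell\le2/\log\rho$. For $\rho\ge4$ we have $\rho W=DN(V)$. So (3.2) follows from the uniform continuity of $DN$ on bounded sets.

On the support of $\tilde A$ we have $|a_t|\ge1/\ell$. By (4.2) and Lemma 2,
$$|\mathcal D^j\tilde A|\lesssim\ell^Cy_0^{-3/2}t^{j/2-\sigma}\lesssim\rho^{j/2-\sigma/2}\qquad(j=1,2).$$
Finally, $\partial_\ell A-Y(A)=O(\ell t^{-\sigma})$. The cutoff acts only where $|A|\le2/\ell$, and its $\ell$-derivative is bounded. Hence $\partial_\ell\tilde A-Y(\tilde A)=O(1/\ell)$. This proves (3.1). ∎

## 5. Existence and uniqueness

Write $u=U+w$. Equation (1.2) becomes
$$(\Box+1-W)w=Q(w)-F,\qquad Q(w)=N(U+w)-N(U)-DN(U)w .$$
Let $\mathcal Gg$ be the solution of $(\Box+1-W)w=g$ given by Duhamel's integral from $+\infty$. Theorem 3 with $\varepsilon=1/8$ and Minkowski's inequality give
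$$\|\mathcal Gg\|_{S([t,\infty))}\lesssim\sum_{j\ge0}2^{j/8}\|g\|_{L^1([2^jt,\,2^{j+1}t];L^2)}.\tag{5.1}$$

For an interval $I\subset[R,2R]$, put $m=R^{n/4}(\|w_1\|_{S(I)}+\|w_2\|_{S(I)})$. Then
$$\|Q(w_1)-Q(w_2)\|_{L^1(I;L^2)}\lesssim(m+m^p)\|w_1-w_2\|_{S(I)}.\tag{5.2}$$
For $n=2,3$ this follows from $|Q(w_1)-Q(w_2)|\lesssim(|w_1|+|w_2|)^p|w_1-w_2|$, Hölder's inequality, and $R^{1/2}=(R^{n/4})^p$.

For $n=1$ there is the additional term $|U|(|w_1|+|w_2|)|w_1-w_2|$. It is handled by $|U|\lesssim R^{-1/2}$ and
$$\|w\|_{L^4_{t,x}}\le\|w\|_{L^2_{t,x}}^{1/4}\|w\|_{L^6_{t,x}}^{3/4}\lesssim R^{1/8}\|w\|_{S(I)}.$$

**Proof of Theorem 1(1).** Use the norm
$$\|w\|_T=\sup_{t\ge T}\ t^{s/2}(\log t)^{-2}\|w\|_{S([t,\infty))}.$$
By Proposition 4 and (5.1), $\|\mathcal GF\|_T\le C_0$ for all $T\ge2$. On the ball $\|w\|_T\le2C_0$, we have $m\lesssim R^{n/4-s/2}(\log R)^2$. This tends to $0$ because $s>n/2$.

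By (5.1) and (5.2), the map $w\mapsto\mathcal G(Q(w)-F)$ is a contraction of this ball when $T$ is large. Its fixed point gives a solution $u=U+w$, and Proposition 4 gives the bound on $e(u,t)$. If $\mathcal V\le0$, conservation of energy extends $u$ globally. ∎

**Proof of Theorem 1(2).** We may assume $n/4<\gamma<s/2$. Put $\tilde w=\tilde u-U$, so that $\|\tilde w[t]\|\lesssim t^{-\gamma}$. For $R\le t\le2R$, the continuous function $\varphi(t)=\|\tilde w\|_{S([t,2R])}$ satisfies, by (2.2) and (5.2),
$$\varphi\lesssim R^{-\gamma}+\big(R^{n/4}\varphi+(R^{n/4}\varphi)^p\big)\varphi .$$
A continuity argument starting at $t=2R$ gives $\varphi(R)\lesssim R^{-\gamma}$ for large $R$. Summing over dyadic intervals, $\|\tilde w\|_{S([t,\infty))}\lesssim t^{-\gamma}$.

Apply Duhamel's formula to $\tilde w-w$ from a time $t_2\to\infty$. The homogeneous term tends to zero by Theorem 3, since $\gamma>1/8$. So $\tilde w-w=\mathcal G(Q(\tilde w)-Q(w))$. By (5.1) and (5.2), for large $T'$ the finite quantity
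$$\sup_{t\ge T'}t^\gamma\|\tilde w-w\|_{S([t,\infty))}$$
is at most half of itself. Thus $\tilde u=u$ for large $t$, and local uniqueness extends the equality to the common interval of existence.

Now let $n=2$, and assume only $\|\tilde w(t)\|_2\lesssim t^{-\gamma}$. We show that $\|\tilde w[t]\|\lesssim t^{-\gamma}$, which reduces this case to the previous one.

By (2.1) and Proposition 4, $\|U[t]\|$ is bounded. Hence $\|\tilde u\|_2$ is bounded. Conservation of energy and $\|\tilde u\|_3^3\lesssim\|\tilde u\|_2^2\|\nabla_x\tilde u\|_2$ then show that $\|\tilde w[t]\|$ is bounded.

Choose $\nu\in(1,2)$ with $\delta:=\gamma(2-\nu)-1/2>0$, and define $q$ by $1/(2\nu)+1/q=1/2$. Put
$$\Sigma(I)=\sup_I\|\tilde w[t]\|+\|\tilde w\|_{L^{2\nu}(I;L^q)} .$$
We have $|(\Box+1)\tilde w|\lesssim t^{-1}|\tilde w|+|\tilde w|^2+|F|$ and $\|\tilde w\|_4^2\le\|\tilde w\|_2^{2-\nu}\|\tilde w\|_q^\nu$. So for $I\subset[R,2R]$,
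$$\|(\Box+1)\tilde w\|_{L^1(I;L^2)}\lesssim R^{-\gamma}+R^{-\delta}\Sigma(I)^\nu .\tag{5.3}$$
The Strichartz estimate and a continuity argument give $\Sigma([R,2R])\lesssim1$.

By (5.3), $(\Box+1)\tilde w\in L^1L^2$ near infinity, so $\tilde w$ approaches a free wave in the energy norm. That free wave tends to $0$ in $L^2$, so it vanishes by equipartition of energy.

We may therefore integrate from $+\infty$. By (5.3), a bound $\Sigma([R,2R])\lesssim R^{-\beta}$ with $\beta\ge0$ improves to $R^{-\min(\gamma,\beta+\delta)}$. After finitely many steps we reach $R^{-\gamma}$. ∎

## 6. Sharpness of the rate

**Proof of Theorem 1(3).** Suppose that $\|u-u_{\rm ap}\|_2=o(t^{-1}\log^2t)$. By Proposition 4, $w=u-U$ satisfies the same bound. For $\rho\ge4$, the function $v=\rho^{n/2}w$ obeys
$$f=-\mathcal Pv+\rho^{-1}\big(N(V+v)-N(V)\big).\tag{6.1}$$

The function $|a|^{1+p}$ is nonzero and lies in $L^2(\mathbb H^n)$, so it is not constant. Choose $0\le\beta\in C_c^\infty(\mathbb H^n)$ with $\int\beta\,|\nabla|a|^{1+p}|^2dy>0$. Choose also $0\le\eta\in C_c^\infty(1,2)$, not identically zero. We test (6.1) against
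$$\varphi=\eta(\rho/R)\,\beta(y)\operatorname{Re}(Ae^{i\rho}).$$
All norms below are in $L^2(d\rho\,dy)$ on $[R,2R]\times\operatorname{supp}\beta$, where $t\sim R$.

By (4.3), $\|G\|\lesssim R^{1/2}$. Since $\partial_\ell A$ is bounded, (4.5) gives $|\mathcal P\varphi|\lesssim R^{-1}+R^{-2}\ell^2G$. Therefore
$$\|\varphi\|\lesssim R^{1/2},\qquad\|\mathcal P\varphi\|\lesssim R^{-1/2},\qquad\|v\|=o(R^{-1/2}\log^2R).$$
The $S$-norm bound on $w$ gives $\|\rho^{-1}|v|^{1+p}\|\lesssim(R^{-1}\log^2R)^{1+p}$. Since $|N(V+v)-N(V)|\lesssim|v|+|v|^{1+p}$ and $p>1/2$, equation (6.1) implies
$$\iint f\varphi\,d\rho\,dy=o(R^{-1}\log^2R).\tag{6.2}$$

We now compute this integral from (4.6), using $A=a_te^{-i\kappa\ell|a_t|^p}$. The term of order $\ell^2$ in $\rho^2A''$ is bounded by a multiple of $\ell^2|a_t|^{2p-1}|\partial_\ell a_t|^2\lesssim\ell^2G/t$. The term of order $\ell^2$ in $-\Delta A$ is $\kappa^2\ell^2|\nabla|a_t|^p|^2A$. All other terms are $O(\ell G)$. Hence
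$$f=\kappa^2\rho^{-2}\ell^2\,|\nabla|a_t|^p|^2\operatorname{Re}(Ae^{i\rho})+O(\rho^{-2}\ell G),$$
and so
$$\iint f\varphi=\Big(\frac{\kappa p}{1+p}\Big)^2\iint\eta\beta\,\frac{\ell^2}{\rho^2}\,|\nabla|a_t|^{1+p}|^2\cos^2(\rho+\arg A)\,d\rho\,dy+O(R^{-1}\log R).$$

As $t\to\infty$, $a_t\to a$ uniformly and in $H^1$, and $\partial_\ell a_t\to0$ uniformly. Since $z\mapsto|z|^{1+p}$ is $C^1$, we may replace $\nabla|a_t|^{1+p}$ by $\nabla|a|^{1+p}$, with error $o(R^{-1}\log^2R)$.

For each $y$ with $a(y)\ne0$ we have $\partial_\rho\arg A=O(1/\rho)$. One integration by parts in $\rho$ shows that $\cos^2$ may be replaced by $1/2$ in the limit. Dominated convergence in $y$ gives
$$\lim_{R\to\infty}\frac R{\log^2R}\iint f\varphi=\frac12\Big(\frac{\kappa p}{1+p}\Big)^2\int\frac{\eta(r)}{r^2}\,dr\int\beta\,|\nabla|a|^{1+p}|^2\,dy>0 .$$
This contradicts (6.2). ∎

## References

[A] S. Alinhac, *The null condition for quasilinear wave equations in two space dimensions I*, Invent. Math. 145 (2001).

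[BV] V. Banica and L. Vega, *Scattering for 1D cubic NLS and singular vortex dynamics*, J. Eur. Math. Soc. 14 (2012).

[H] L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations*, Springer, 1997.

[HN] N. Hayashi and P. I. Naumkin, *Final state problem for the cubic nonlinear Klein–Gordon equation*, J. Math. Phys. 50 (2009).

[KM] M. Kawamoto and H. Mizutani, *Modified wave operators for the defocusing cubic nonlinear Schrödinger equation in one space dimension with large scattering data*, arXiv:2506.01871.

[LS] H. Lindblad and A. Soffer, *A remark on long range scattering for the nonlinear Klein–Gordon equation*, J. Hyperbolic Differ. Equ. 2 (2005); arXiv:math/0403232.

[MS1] S. Masaki and J. Segata, *Modified scattering for the quadratic nonlinear Klein–Gordon equation in two dimensions*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1612.00109.

[MS2] S. Masaki and J. Segata, *Modified scattering for the Klein–Gordon equation with the critical nonlinearity in three dimensions*, Commun. Pure Appl. Anal. 17 (2018); arXiv:1703.04888.

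[MSU] S. Masaki, J. Segata and K. Uriya, *Long range scattering for the complex-valued Klein–Gordon equation with quadratic nonlinearity in two dimensions*, J. Math. Pures Appl. 139 (2020); arXiv:1810.02158.

[St] R. S. Strichartz, *Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations*, Duke Math. J. 44 (1977).

[SW] J. Shen and Y. Wu, *Modified wave operators for the critical long-range nonlinear Schrödinger equation*, arXiv:2611.31754.

[T] H. Triebel, *Theory of Function Spaces II*, Birkhäuser, 1992.
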